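\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthms}{Theorems \ref{Cubic} and \ref{Even}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\can}{\mathrm{K}}
\newcommand{\Prop}{\mathbf{P}}

\begin{document}

\title{Hilbert polynomials and del Pezzo surfaces over fields of
cohomological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colliot-Th\'el\`ene and Madore showed that del Pezzo surfaces of degrees
$2$, $3$ and $4$ can fail to have a zero-cycle of degree $1$ over a field
of cohomological dimension $1$. We prove this in all three degrees by one
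congruence for Hilbert polynomials, without the Merkur'ev--Suslin theorem
and without a degree formula.
\end{abstract}

{\em Keywords}: del Pezzo surfaces, zero-cycles, cohomological dimension,
Severi--Brauer varieties, Hilbert polynomials.

MSC 2020. Primary: 14G05, 12G10; Secondary: 14J26, 14F22.

\section{Introduction}

Let $F$ be a field of characteristic zero. Up to birational equivalence,
the smooth projective geometrically rational surfaces over $F$ are the
conic bundles over conics and the del Pezzo surfaces
(\cite{KollarBook}, III.2.1). If $F$ is $C_1$, all of them have rational
points (\cite{KollarBook}, IV.6.8). Under the weaker assumption that $F$
has cohomological dimension $1$, only the del Pezzo surfaces of degrees
$2$, $3$ and $4$ remain in doubt. Colliot-Th\'el\`ene and Madore \cite{CTM}
found counterexamples in each of these degrees. The object of this note is
a short proof of their results.

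\begin{thm}\label{Cubic}
There are a smooth cubic surface $X\subset\PP^3_\Q$ and a field
$F\supset\Q$ of cohomological dimension $1$ such that $X(F')=\varnothing$
for every finite extension $F'/F$ of degree prime to $3$, and in
particular for $F'=F$.
\end{thm}

\begin{thm}\label{Even}
There are a smooth complete intersection of two quadrics
$X\subset\PP^4_\Q$ and a field $F\supset\Q$ of cohomological dimension $1$
such that $X(F')=\varnothing$ for every finite extension $F'/F$ of odd
degree, and in particular for $F'=F$. The same statement holds with $X$ a
del Pezzo surface of degree $2$ over $\Q$.
\end{thm}

Ax \cite{Ax} had shown that a field of cohomological dimension $1$ need not
be $C_1$, but his hypersurfaces carry zero-cycles of degree $1$. Kato and
Kuzumaki \cite{KK} asked whether, over such a field, this is true of every
hypersurface of degree at most $n$ in $\PP^n$. Theorem \ref{Cubic} answers
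their question in the negative.

\medskip

The field $F$ is built by alternating extensions of degree prime to $p$,
where $p$ is $2$ or $3$, with function fields of Severi--Brauer varieties
$Y$. This construction comes from \cite{MS}, (11.4); see also
\cite{Ducros} and \cite{CTM}, \S2. The difficulty is to show that $X$
acquires no point of degree prime to $p$ over the function field of $Y$.
In \cite{CTM} this is proved when $\dim Y=p-1$. For $p=3$ the tool is
Rost's degree formula. For $p=2$ it is the Riemann--Roch theorem, combined
either with the Amer--Brumer theorem or with an argument of Koll\'ar.
A part of the proof of the Merkur'ev--Suslin theorem is then invoked to
show that these special $Y$ suffice to kill the Brauer group.

Colliot-Th\'el\`ene \cite{CT} later gave examples that require less work.
They are hypersurfaces of degree $p\geq5$ in $\PP^p$ rather than surfaces,
and Rost's formula is still used. There is also a more elementary degree
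formula, for the Euler characteristic, due to Zainoulline \cite{Zai} and
simplified by Haution \cite{Haution} and Koll\'ar \cite{KollarELW}. Like
Rost's, it compares varieties of the same dimension, so substituting it in
\cite{CTM} leaves the appeal to Merkur'ev and Suslin in place.

\medskip

We treat Severi--Brauer varieties of all dimensions directly
(Theorem \ref{Key}). To a closed point of degree $e$ of $X$ over the
function field of $Y$ we attach a difference of two Hilbert polynomials.
All its values are divisible by $p$, and one of its iterated finite
differences is $e$. Since there is no restriction on $Y$, the construction
of $F$ in \S2 becomes formal. The proof in \S3 is the same for $p=2$ and
$p=3$. In \S4 one lemma on coverings of the plane replaces Segre's
minimality criterion and the computation of the Galois action on the
sixteen lines, both used in \cite{CTM}. Only textbook results are assumed.

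Several ingredients are borrowed. The congruence in Lemma \ref{Surface}(b)
is essentially Koll\'ar's computation in \cite{CTM}, \S5, in the form
given to such arguments in \cite{ELW}, \cite{Wittenberg} and
\cite{KollarELW}. Divisibility statements like Lemma \ref{Twist} are well
known; see \cite{KollarSB}. Finite differences of twisted Euler
characteristics are used for index reduction by Schofield and Van den
Bergh \cite{SvdB} and by Krashen and Lieblich \cite{KL}, and for Amitsur
groups by Duncan and Sharma \cite{DS}. What appears to be new is the way
these are combined in Theorem \ref{Key}.

\section{Building fields of cohomological dimension 1}

All fields have characteristic zero, and $p$ is a prime. We write $G_k$ for
the absolute Galois group of $k$, and $\bar V$ for the base change of a
$k$-scheme $V$ to $\bar k$. Recall that every $\alpha\in\Br k$ is the
class of a Severi--Brauer variety $Y$, and that $\alpha$ vanishes in
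$\Br k(Y)$ (\cite{GS}, Chapter 5).

\begin{thm}\label{Tower}
Let $\Prop$ be a property of extensions of a field $k_0$, depending only on
their isomorphism class. Assume that $\Prop$
\begin{itemize}
\item[(0)] holds for $k_0$;
\item[(1)] passes to finite extensions of degree prime to $p$;
\item[(2)] passes from $k$ to $k(Y)$ whenever $Y$ is a Severi--Brauer
variety over $k$ whose class is killed by $p$;
\item[(3)] passes to filtered direct limits.
\end{itemize}
Then $\Prop$ holds for some extension $F$ of $k_0$ of cohomological
dimension at most $1$ such that $G_F$ is a pro-$p$-group.
\end{thm}

\begin{proof}
Let $k$ satisfy $\Prop$. Choose a Severi--Brauer variety $Y_\alpha$ for
each $\alpha\in(\Br k)[p]$. Let $k'$ be the direct limit of the function
fields of the finite products $\prod_{\alpha\in I}Y_\alpha$. Let $k''$ be
the fixed field of a Sylow pro-$p$-subgroup of $G_{k'}$; it is a filtered
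union of finite extensions of $k'$ of degree prime to $p$. By (1), (2) and
(3), the field $k''$ satisfies $\Prop$, and $(\Br k)[p]$ dies in $\Br k''$.

Put $k_{n+1}=k_n''$ and $F=\bigcup_n k_n$. Then $F$ satisfies $\Prop$.
Every finite Galois extension of $F$, and every element of $(\Br F)[p]$,
comes from $k_n$ for large $n$. Hence $G_F$ is a pro-$p$-group and
$(\Br F)[p]=0$. As $[F(\mu_p):F]$ divides $p-1$, we have $\mu_p\subset F$,
so $H^2(G_F,\Z/p)=0$. A pro-$p$-group with this property has cohomological
dimension at most $1$ (\cite{Serre}, I.\S4.1, Proposition 21).
\end{proof}

\section{Function fields of Severi--Brauer varieties}

Let $Y$ be a Severi--Brauer variety of dimension $N$ over $k$, with class
$\alpha\in\Br k$, so that $\bar Y\cong\PP^N_{\bar k}$. For a proper
$k$-scheme $V$ with a $k$-morphism $q\colon V\to Y$, and for $n\in\Z$, put
\[
\chi_V(n)=\chi\bigl(\bar V,\,\bar q^*\OO(n)\bigr).
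\]

\begin{lem}\label{Twist}
Assume that $p\alpha=0$.
\begin{itemize}
\item[(a)] If $n\alpha=0$, then $\OO(n)$ comes from a line bundle on $Y$.
\item[(b)] If $n\alpha\neq0$, then $p$ divides $\chi_V(n)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k'/k$ be a finite Galois extension, with group $G$, such that
$Y_{k'}\cong\PP^N_{k'}$. Lift the action of each $\sigma\in G$ on $Y_{k'}$
to a $\sigma$-semilinear automorphism $\varphi_\sigma$ of $\OO(1)$. Then
$\varphi_\sigma\varphi_\tau=c_{\sigma,\tau}\varphi_{\sigma\tau}$ with
$c_{\sigma,\tau}\in k'^\times$. Up to a sign convention, $\alpha$ is by
definition the class of the cocycle $c$ in
$H^2(G,k'^\times)\subset\Br k$.

If $n\alpha=0$, then $c^n$ is a coboundary. After rescaling, the maps
$\varphi_\sigma^{\otimes n}$ form a descent datum on $\OO(n)$. This
proves (a).

Let $H=H^i(V_{k'},q^*\OO(n))$ have dimension $m$. The $\varphi_\sigma$
induce semilinear automorphisms of $H$ with cocycle $c^n$, hence of the
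line $\bigwedge^mH$ with cocycle $c^{mn}$. If the latter multiply a fixed
basis vector by $b_\sigma$, then
\[
c_{\sigma,\tau}^{mn}=b_\sigma\,\sigma(b_\tau)\,b_{\sigma\tau}^{-1}.
\]
Thus $mn\alpha=0$. In case (b) the class $n\alpha$ has order $p$, so $p$
divides $m$. This holds for every $i$, which proves (b).
\end{proof}

The \emph{index} $n_X$ of a $k$-variety $X$ is the greatest common divisor
of the degrees of its closed points. A del Pezzo surface $X$ of degree
$d=\can_X^2\leq4$ becomes over $\bar k$ a blow-up of the plane in $9-d$
points. Consequently $\chi(\OO_X)=1$, and $\Pic\bar X$ is free of finite
rank and does not change when the algebraically closed field is enlarged.
The canonical class $\can_X$ is indivisible in $\Pic\bar X$, since it has
degree $-1$ on an exceptional curve.

\begin{lem}\label{Surface}
Let $X$ be a del Pezzo surface of degree $d\leq4$ over $k$. Assume that $p$
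divides $d$ and $n_X$, and that $(\Pic\bar X)^{G_k}$ has rank $1$. Then:
\begin{itemize}
\item[(a)] the map $\Br k\to\Br k(X)$ is injective;
\item[(b)] $\chi(X,E)\equiv\rk E\pmod p$ for every coherent sheaf $E$
on $X$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\can_X$ is indivisible, it generates $(\Pic\bar X)^{G_k}$. The
standard exact sequence
\[
0\to\Pic X\to(\Pic\bar X)^{G_k}\to\Br k\to\Br k(X)
\]
therefore gives $\Pic X=\Z\can_X$, as well as (a).

Both sides of (b) are additive in $E$. The Grothendieck group of coherent
sheaves is generated by the $\OO_V$, with $V\subset X$ closed and integral,
so it is enough to treat these. If $V=X$, both sides equal $1$. Otherwise
the rank is $0$. If $V$ is a point, then $\chi(\OO_V)$ is its degree, a
multiple of $p$. If $V$ is a curve, its class is $m\can_X$ for some
$m\in\Z$, and Riemann--Roch gives
\[
\chi(\OO_V)=-\frac{V\cdot(V+\can_X)}{2}=-d\,\frac{m(m+1)}{2}
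\equiv0\pmod p.\qedhere
\]
\end{proof}

We come to the main step, which will supply condition (2) of
Theorem \ref{Tower}.

\begin{thm}\label{Key}
Let $X$ be as in Lemma \ref{Surface}. Let $Y$ be a Severi--Brauer variety
over $k$, of any dimension $N$, whose class $\alpha$ is killed by $p$.
Then every closed point of $X_{k(Y)}$ has degree divisible by $p$.
\end{thm}

\begin{proof}
Take a closed point of degree $e$, and let $Z\subset X\times_kY$ be its
closure, with the reduced structure. Then $Z$ is integral of dimension $N$,
and the projection $q\colon Z\to Y$ is generically finite of degree $e$.
Let $W$ be the generic fibre of the other projection $f\colon Z\to X$. It
is a closed subscheme of $Y_{k(X)}$, either empty or of dimension $N-2$.
Put
\[
P(n)=\chi_Z(n)-\chi_W(n),
\]
the first term being taken over the field $k$ and the second over $k(X)$.

\smallskip
\emph{Every value $P(n)$ is divisible by $p$.} Suppose first that
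$n\alpha\neq0$. By Lemma \ref{Surface}(a), this class remains nonzero over
$k(X)$. By Lemma \ref{Twist}(b), both $\chi_Z(n)$ and $\chi_W(n)$ are then
divisible by $p$.

Suppose now that $n\alpha=0$. By Lemma \ref{Twist}(a), $\OO(n)$ comes from
a line bundle $M$ on $Y$. The sheaves $E_i=R^if_*q^*M$ are coherent on $X$.
The Leray spectral sequence and flat base change to the generic point of
$X$ give, respectively,
\[
\chi_Z(n)=\sum_i(-1)^i\chi(X,E_i),\qquad
\chi_W(n)=\sum_i(-1)^i\rk E_i.
\]
These are congruent modulo $p$ by Lemma \ref{Surface}(b).

\smallskip
\emph{The function $P$ is a polynomial with leading term $e\,n^N/N!$.}
By the projection formula,
\[
\chi_Z(n)=\sum_i(-1)^i\chi\bigl(\PP^N_{\bar k},\,
(R^i\bar q_*\OO_{\bar Z})(n)\bigr).
\]
The sheaf $R^i\bar q_*\OO_{\bar Z}$ has rank $e$ for $i=0$ and rank $0$ for
$i>0$. So $\chi_Z$ is a polynomial with the stated leading term. The
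function $\chi_W$ is the Hilbert polynomial of $\bar W$. It is zero or of
degree $N-2$, and does not affect that term.

\smallskip
Taking the $N$-th finite difference of $P$, we conclude that
\[
e=\sum_{j=0}^N(-1)^{N-j}\binom Nj P(j)\equiv0\pmod p.\qedhere
\]
\end{proof}

\section{Del Pezzo surfaces of degrees 2, 3 and 4}

It remains to find surfaces from which to start. For positive integers
$a_i$, consider the following surfaces $X$ over $\Q$:
\[
\begin{array}{lll}
d=3: & a_1u_1^3+x^3+7y^3+49z^3=0 & \text{in }\PP^3,\\[3pt]
d=4: & a_1u_1^2+x^2+y^2+z^2=a_2u_2^2+x^2+2y^2+3z^2=0
& \text{in }\PP^4,\\[3pt]
d=2: & a_1u_1^2+x^4+y^4+z^4=0 & \text{in }\PP(2,1,1,1).
\end{array}
\]
Each is smooth, by the Jacobian criterion, and is a del Pezzo surface of
degree $d$. Write $d=p^r$, so that $r$ is the number of variables $u_i$.
The group $A=\mu_p^r$ acts on $\bar X$ by scaling the $u_i$, and the
quotient map is $\pi=(x:y:z)\colon\bar X\to\PP^2$.

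Let $X_1$ be the surface obtained by setting all the $a_i$ equal to $1$.
As $\Pic\bar X_1$ is finitely generated, there is a number field
$L\supset\mu_p$ such that $G_L$ acts trivially on it.

\begin{lem}\label{Picard}
If the $a_i$ are distinct primes, unramified in $L$, then
$(\Pic\bar X)^S$ has rank $1$ for some Sylow pro-$p$-subgroup $S$
of $G_\Q$.
\end{lem}

\begin{proof}
Choose $p$-th roots $b_i$ of the $a_i$. The valuations of $L$ above the
$a_i$ show that the $a_i$ are independent in $L^\times/L^{\times p}$. The
Kummer homomorphism
\[
\kappa\colon G_L\to A,\qquad \kappa(\sigma)=(\sigma(b_i)/b_i)_i,
\]
is therefore onto. The substitution $u_i\mapsto b_iu_i$ is an isomorphism
$\iota\colon\bar X\to\bar X_1$, and on geometric points
$\iota^{-1}\sigma\iota=\kappa(\sigma)\sigma$ for $\sigma\in G_L$. The left
side acts trivially on divisor classes, so $\sigma$ acts on $\Pic\bar X$
as $\kappa(\sigma)^{-1}$. A Sylow pro-$p$-subgroup of $G_L$ still maps onto
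the $p$-group $A$. Choose $S$ containing such a subgroup; then
$(\Pic\bar X)^S\subset(\Pic\bar X)^A$.

If the class of a divisor $D$ is fixed by $A$, then
$dD\sim\sum_{g\in A}g^*D=\pi^*\pi_*D$, whose class is a multiple of
$\pi^*\OO(1)$. So $(\Pic\bar X)^S$ has rank at most $1$, and it contains
$\can_X$.
\end{proof}

The cubic surface in the next lemma belongs to the family used in
\cite{CTM}, \S3, and the valuation argument is the one given there.

\begin{lem}\label{Start}
For each $d\in\{2,3,4\}$, the $a_i$ can be chosen as in Lemma \ref{Picard}
so that $X$ has no point in any number field of degree prime to $p$.
\end{lem}

\begin{proof}
For $d=2$ or $4$, take any distinct primes unramified in $L$. Then
$X(\mathbb{R})=\varnothing$, and every number field of odd degree embeds
in $\mathbb{R}$.

For $d=3$, take $L=\Q(\mu_3,\sqrt[3]{7})$. Over $L$, the surface $X_1$ is
isomorphic to the Fermat cubic, whose $27$ lines are defined over
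$\Q(\mu_3)$ and generate the geometric Picard group. Only $3$ and $7$
ramify in $L$, so we may take $a_1=2$. A number field of degree prime to
$3$ has a place above $7$ whose ramification index and residue degree are
both prime to $3$. Let $v$ be the corresponding normalized valuation. The
polynomial $T^3+2$ is irreducible over $\mathbb{F}_7$, so it has no root in
the residue field of $v$. Hence $v(x^3+2u_1^3)=3\min(v(x),v(u_1))$. It
follows that the nonzero terms among
\[
x^3+2u_1^3,\qquad 7y^3,\qquad 49z^3
\]
have pairwise distinct valuations modulo $3$. Their sum can vanish only if
$x=u_1=y=z=0$.
\end{proof}

We can now prove the two theorems of the introduction together.

\begin{mainthms}
Let $d\in\{2,3,4\}$, let $p$ be the prime dividing $d$, and let $X/\Q$ be
the surface of degree $d$ given by Lemma \ref{Start}. There is a field
$F\supset\Q$ of cohomological dimension $1$ such that $X$ has no point in
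any finite extension of $F$ of degree prime to $p$.
\end{mainthms}

\begin{proof}
Let $k_0\subset\bar\Q$ be the fixed field of the group $S$ of
Lemma \ref{Picard}. For an extension $k$ of $k_0$, let $\Prop(k)$ mean
that
\begin{itemize}
\item[(i)] $p$ divides the index of $X_k$, and
\item[(ii)] $k_0$ is algebraically closed in $k$.
\end{itemize}
We check the four conditions of Theorem \ref{Tower}.

(0) The number fields contained in $k_0$ have degree prime to $p$, so
$X(k_0)=\varnothing$. Every finite extension of $k_0$ has $p$-power degree,
so (i) holds. Property (ii) is trivial.

(1) Let $k'/k$ have degree prime to $p$. Property (i) passes to $k'$
because degrees multiply. Let $\theta\in k'$ be algebraic over $k_0$. Its
degree over $k_0$ is a power of $p$. By (ii) this is also its degree over
$k$, which divides $[k':k]$. Hence $\theta\in k_0$.

(2) By (ii), the map $G_k\to G_{k_0}=S$ is onto. Thus
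$(\Pic X_{\bar k})^{G_k}=(\Pic X_{\bar\Q})^S$ has rank $1$, and
Theorem \ref{Key} applies to $X_k$. It gives (i) for $k(Y)$. Property (ii)
persists because $Y$ is geometrically integral.

(3) A point in an extension of degree $m$ of a filtered direct limit
comes from a point in an extension of degree $m$ of one of its terms. So
(i) passes to the limit, and (ii) clearly does too.

Theorem \ref{Tower} now yields a field $F$ of cohomological dimension at
most $1$ such that $p$ divides the index of $X_F$. Since
$X(F)=\varnothing$, the group $G_F$ is not trivial, and the dimension is
exactly $1$.
\end{proof}

\textbf{Remark.} The proof of Theorem \ref{Key} applies to any projective
integral $k$-variety $X$ of positive dimension which satisfies the
conclusions (a) and (b) of Lemma \ref{Surface}. This includes smooth
hypersurfaces of degree $p\geq5$ in $\PP^p$ whose index is divisible by
$p$, the setting of \cite{CT}. For these, (a) holds because $\Pic\bar X$ is
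generated by the hyperplane class, by the Lefschetz theorem. For (b), we
have $\chi(\OO_X)=1$, and it remains to treat integral subvarieties $V$ of
dimension $s\leq p-2$. By \cite{KollarELW}, \S4, the index $n_X$ divides
$\chi(\OO_V)\prod_\ell\ell^{\lfloor s/(\ell-1)\rfloor}$, where $\ell$ runs
over the primes. The product over $\ell$ is prime to $p$, so $p$ divides
$\chi(\OO_V)$.

\begin{thebibliography}{99}

\bibitem{Ax}
J. Ax, ``A field of cohomological dimension $1$ which is not $C_1$'',
\textit{Bull. Amer. Math. Soc.} \textbf{71} (1965), 717.

\bibitem{CT}
J.-L. Colliot-Th\'el\`ene, ``Fields of cohomological dimension one versus
$C_1$-fields'', arXiv:math/0502194.

\bibitem{CTM}
J.-L. Colliot-Th\'el\`ene and D. A. Madore, ``Surfaces de del Pezzo sans
point rationnel sur un corps de dimension cohomologique un'',
\textit{J. Inst. Math. Jussieu} \textbf{3} (2004), 1--16;
arXiv:math/0303168.

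\bibitem{Ducros}
A. Ducros, ``Dimension cohomologique et points rationnels sur les
courbes'', \textit{J. Algebra} \textbf{203} (1998), 349--354.

\bibitem{DS}
A. Duncan and S. Sharma, ``The numerical Amitsur group'',
arXiv:2505.23957.

\bibitem{ELW}
H. Esnault, M. Levine and O. Wittenberg, ``Index of varieties over
Henselian fields and Euler characteristic of coherent sheaves'',
arXiv:1207.1883.

\bibitem{GS}
P. Gille and T. Szamuely, \textit{Central Simple Algebras and Galois
Cohomology}, Cambridge University Press (2006).

\bibitem{Haution}
O. Haution, ``Degree formula for the Euler characteristic'',
arXiv:1103.4076.

\bibitem{KK}
K. Kato and T. Kuzumaki, ``The dimension of fields and algebraic
$K$-theory'', \textit{J. Number Theory} \textbf{24} (1986), 229--244.

\bibitem{KollarBook}
J. Koll\'ar, \textit{Rational Curves on Algebraic Varieties}, Springer
(1996).

\bibitem{KollarELW}
J. Koll\'ar, ``Esnault-Levine-Wittenberg indices'', arXiv:1312.3923.

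\bibitem{KollarSB}
J. Koll\'ar, ``Severi--Brauer varieties; a geometric treatment'',
arXiv:1606.04368.

\bibitem{KL}
D. Krashen and M. Lieblich, ``Index reduction for Brauer classes via
stable sheaves'' (with an appendix by B. Bhatt), arXiv:0706.1072.

\bibitem{MS}
A. S. Merkurjev and A. A. Suslin, ``$K$-cohomology of Severi--Brauer
varieties and the norm residue homomorphism'',
\textit{Math. USSR Izvestiya} \textbf{21} (1983), 307--340.

\bibitem{SvdB}
A. Schofield and M. Van den Bergh, ``The index of a Brauer class on a
Brauer--Severi variety'', \textit{Trans. Amer. Math. Soc.} \textbf{333}
(1992), 729--739.

\bibitem{Serre}
J-P. Serre, \textit{Cohomologie galoisienne}, fifth edition, Lecture Notes
in Mathematics \textbf{5}, Springer (1994).

\bibitem{Wittenberg}
O. Wittenberg, ``Sur une conjecture de Kato et Kuzumaki concernant les
hypersurfaces de Fano'', arXiv:1308.3024.

\bibitem{Zai}
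K. Zainoulline, ``Degree formula for connective $K$-theory'',
arXiv:0808.2592.

\end{thebibliography}
\end{document}
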